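\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\msc}{\textsc{MSC}\xspace}
\newcommand{\mscb}{\textsc{MSCB}\xspace}
\newcommand{\Ex}{{\bf E}}
\newcommand{\Prob}{{\bf Pr}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\barr}{\operatorname{bar}}

\begin{document}
\title{The Approximation Threshold of Sum Coloring with Bundles in Chordal and Perfect Graphs is \texorpdfstring{$2e$}{2e}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sum Coloring with Bundles in Chordal and Perfect Graphs}
\institute{}
\maketitle

\begin{abstract}
We show that minimum sum coloring with bundles is NP-hard to approximate within $2e-\epsilon \approx 5.437-\epsilon$ on chordal graphs. The previous lower bound was $2-\epsilon$. Our bound matches the algorithm of Lindermayr, Liu, and Megow for perfect graphs, so it determines the approximability of the problem on both classes. The proof is a reduction from Unique Games. We also give a $4$-approximation on interval graphs and show that the threshold on bipartite graphs is exactly $4/3$.
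\end{abstract}

\section{Introduction}

We study a problem of Darbouy and Friggstad \cite{DF} that contains both of the standard objectives for coloring a graph.

\begin{definition}
An instance of \textsc{Minimum Sum Coloring with Bundles} (\mscb) consists of a graph $G=(V,E)$ and a family $\mathcal B$ of nonempty subsets of $V$, called bundles, with weights $w_B\geq 0$. We seek a proper coloring $\phi:V\to\{1,2,3,\ldots\}$ that minimizes $\sum_{B\in\mathcal B} w_B\cdot\max_{v\in B}\phi(v)$.
\end{definition}

All colorings in this paper are proper. One can view the vertices as unit jobs, the edges as conflicts, and a bundle as the order of a customer who waits until all of its jobs are done. Singleton bundles give \textsc{Minimum Sum Coloring} (\msc), and the single bundle $V$ gives the chromatic number. On line graphs of bipartite multigraphs, \mscb is coflow scheduling.

Perfect graphs can be colored optimally in polynomial time, and a basic question is how much is lost in passing from this to a min-sum objective. The usual method selects subgraphs whose chromatic numbers grow geometrically and colors each with fresh colors. For \msc it gives a ratio of $3.591$ on perfect graphs \cite{GHKS} and $1.796$ on interval graphs \cite{HKS}. DeHaan and Friggstad \cite{DeHF} obtained $1.796+\epsilon$ on chordal graphs, the graphs with no induced cycle of length four or more, which lie between these two classes. For \mscb on perfect graphs, Darbouy and Friggstad \cite{DF} gave a $10.874$-approximation, which Lindermayr, Liu, and Megow \cite{LLM} improved to $2e+\epsilon$.

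The method looks wasteful, since it never reuses a color of an earlier subgraph, and none of these ratios was known to be optimal. To our knowledge, the best lower bound for \mscb on perfect graphs was $2-\epsilon$. It comes from concurrent open shop \cite{SS}, where the graph is a disjoint union of cliques. Table \ref{table:results} collects the bounds.

\begin{table}
\centering
\def\arraystretch{1.5}
\caption{Approximability of \mscb. Bold entries are proved here.}
\label{table:results}
\begin{tabular}{|c|c|c|}
\hline
 & u.b. & l.b. \\ \hline
Perfect graphs & $2e+\epsilon$ \cite{LLM} & $\boldsymbol{2e-\epsilon}$ \\ \hline
Chordal graphs & $2e+\epsilon$ \cite{LLM} & $\boldsymbol{2e-\epsilon}$ \\ \hline
Interval graphs & $\boldsymbol{4}$ & $2-\epsilon$ \cite{SS} \\ \hline
Bipartite graphs, trees, paths & $\boldsymbol{4/3}$ & $\boldsymbol{4/3-\epsilon}$ \\ \hline
\end{tabular}
\end{table}

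We prove that the whole factor $2e$ is necessary, already for chordal graphs.

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, it is NP-hard to approximate \mscb within $2e-\epsilon$ on chordal graphs. This holds even if all bundles have weight $1$, the bundles partition the vertices, and the size of each connected component is bounded in terms of $\epsilon$.
\end{theorem}

Hence, unless $\mathrm{P}=\mathrm{NP}$, the approximation threshold is exactly $2e$ for every class that contains the chordal graphs and is contained in the perfect graphs. The algorithm of \cite{LLM} is an instance of a general reduction from weighted group completion time to makespan that loses a factor $2e+\epsilon$. Theorem \ref{thm:main} shows that the constant in this reduction is optimal.

Our hardness proofs are reductions from Unique Games. Khot's Unique Games Conjecture \cite{Khot} was proved in a recent preprint that comes with a Lean formalization \cite{UGT}, and we use it as a black box (Theorem \ref{thm:ug}). Without that preprint, our lower bounds hold under the conjecture.

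The result of DeHaan and Friggstad carried the ratio for \msc from interval graphs over to chordal graphs. No such transfer is possible for \mscb, because interval graphs are strictly easier.

\begin{theorem}\label{thm:interval}
There is a polynomial-time $4$-approximation for \mscb on interval graphs.
\end{theorem}

Darbouy and Friggstad asked whether \mscb is solvable in polynomial time on trees, and Ito et al.\ \cite{Ito} showed that it is NP-hard on paths. Our reduction gives the exact threshold for these graphs too.

\begin{theorem}\label{thm:bip}
There is a polynomial-time $4/3$-approximation for \mscb on bipartite graphs. For every constant $\epsilon>0$, it is NP-hard to approximate \mscb within $4/3-\epsilon$ on paths.
\end{theorem}

\noindent
{\bf Organization}\\
The rest of this section outlines the proof of Theorem \ref{thm:main} and derives it from two lemmas. Section \ref{sec:red} proves the first, a reduction that works for any gadget. Section \ref{sec:gadget} proves the second, which supplies a chordal gadget. Theorems \ref{thm:interval} and \ref{thm:bip} are proved in Section \ref{sec:alg}.

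\subsection{Our Techniques}

We compare two ways to color a fixed graph whose vertices are divided into types. In the first, each type pays for its worst vertex. In the second, the coloring is random and only the distribution of each single vertex matters.

\begin{definition}\label{def:gadget}
A \emph{gadget} is a graph $H$ with a map $\tau$ from $V(H)$ onto a set $\mathcal T$ of types, and a positive rational weight $\nu_T$ for each $T\in\mathcal T$. We write
\[ OPT(H)=\min_{\phi}\ \sum_{T\in\mathcal T}\nu_T\cdot\max_{v:\tau(v)=T}\phi(v), \]
where $\phi$ ranges over the colorings of $H$.

An \emph{envelope} of $H$ is a family $(Z_T)_{T\in\mathcal T}$ of random positive integers for which there is a random coloring $\phi$ of $H$ with
\[ \Prob[\phi(v)\leq d]\ \geq\ \Prob[Z_{\tau(v)}\leq d]\qquad\text{for all } v\in V(H)\text{ and all } d. \]
All of these distributions must have finite support and rational probabilities. The \emph{value} of the envelope is $\sum_T\nu_T\cdot\Ex[Z_T]$.
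\end{definition}

\noindent
{\bf From Gadgets to Hardness}\\
Any gap between the two quantities is a hardness factor.

\begin{lemma}\label{lem:red}
Let $H$ be a gadget with an envelope of value $c$, and let $1\leq\rho<OPT(H)/c$. It is NP-hard to approximate \mscb within $\rho$ on disjoint unions of copies of $H$, even if the bundles have weight $1$ and partition the vertices.
\end{lemma}

The Unique Games instance is encoded entirely in the bundles, so the graph is chordal whenever $H$ is. The lemma is in the spirit of the theorem of Kumar et al.\ \cite{KMTV}, which converts integrality gaps of covering problems into hardness. Our bundles are modeled on the subcube test of Bansal and Khot \cite{BK}. We analyze them with Russo's formula and Friedgut's junta theorem, as Dinur and Safra \cite{DS} and Khot and Regev \cite{KR} did for vertex cover.

\medskip
\noindent
{\bf A Chordal Gadget}\\
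A clique on $n$ vertices of one type has $OPT(H)=n$ and an envelope of value $(n+1)/2$. This recovers the known factor $2$. The main new ingredient is a chordal gadget that gains a further factor $e$.

\begin{lemma}\label{lem:gadget}
For every integer $k\geq 2$ there is a chordal gadget $H$ with $OPT(H)\geq e\ln k$ that has an envelope of value at most $\left(\frac12+\frac6k\right)(2+\ln k)$.
\end{lemma}

The ratio of these bounds tends to $2e$ as $k\to\infty$, so Theorem \ref{thm:main} follows from Lemmas \ref{lem:red} and \ref{lem:gadget}.

In this gadget the types are large integers, and a vertex of type $T$ has load $1/T$. We repeatedly attach new vertices of every type to every clique of load less than $1$. Suppose each vertex of type $T$ picks a random block of colors from roughly $\{1,\ldots,T\}$. The sampling argument that DeHaan and Friggstad \cite{DeHF} use for maximum $k$-colorable subgraphs shows that its block is rarely full. So its expected color is about $T/2$.

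In a fixed coloring, however, these rare failures can be found and compounded. We walk through the graph, always attaching the next vertex to the lowest-colored vertices found so far. The walk produces a non-decreasing function $f$ such that the coloring costs at least $\int f(s)/f(s-1)\,ds$. The factor $e$ then comes from the inequality $r\geq e\ln r$. This last step parallels the lower bound of $e$ for randomized online bidding \cite{CKNY}, with $f$ in the role of a bidding function \cite{DSDA}. Building one graph from all plays of an online game is also a known idea; see \cite{KW}.

\section{A Gadget-Based Reduction for \mscb}\label{sec:red}

This section proves Lemma \ref{lem:red}. We write $[n]=\{1,\ldots,n\}$ and use two external results.

A \emph{unique game} consists of a bipartite graph with sides $U,U'$ and no isolated vertices, an alphabet $[R]$, and a permutation $\pi_a$ of $[R]$ for each edge $a$. We write $r(a)$ for the endpoint of $a$ in $U'$. A labeling $L:U\cup U'\to[R]$ satisfies $a=uu'$ if $L(u')=\pi_a(L(u))$. The \emph{value} of the game is the largest fraction of edges that one labeling satisfies.

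\begin{theorem}[Unique Games Theorem \cite{UGT}]\label{thm:ug}
For every $\zeta\in(0,1/2)$ there is an $R$ such that it is NP-hard to distinguish unique games over $[R]$ of value at least $1-\zeta$ from those of value at most $\zeta$.
\end{theorem}

Let $(\Sigma,\mu)$ be a finite probability space and let $h:\Sigma^R\to\{0,1\}$. The \emph{influence} of coordinate $i$ is the probability that $h(z)$ changes when $z$ is drawn from $\mu^R$ and $z_i$ is then resampled. The \emph{total influence} is the sum over all $i$. A \emph{$J$-junta} is a $\{0,1\}$-valued function that depends on at most $J$ coordinates.

\begin{theorem}[Friedgut \cite{Friedgut}; for this form see Chapter 10 of \cite{OD}]\label{thm:junta}
For all $\alpha,\gamma,I>0$ there is a $J\geq1$ such that the following holds for every $R$. If each outcome of $\mu$ has probability at least $\alpha$ and $h:\Sigma^R\to\{0,1\}$ has total influence at most $I$, then $\Prob_{z\sim\mu^R}[h(z)\neq g(z)]\leq\gamma$ for some $J$-junta $g$.
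\end{theorem}

\subsection{The Construction}

Fix a gadget $H$ and an envelope of value $c$, and let $\nu=\sum_T\nu_T$. Since all probabilities are rational, there are an integer $q$ and non-decreasing functions $c_T$ on $[q]$ such that $Z_T$ is distributed as $c_T(j)$ for a uniform $j\in[q]$. Likewise, we may write the random coloring as $\phi_\omega$, where $\omega$ is uniform in a finite set $\Omega$ whose size is a multiple of $q$.

For each $v\in V(H)$, sort $\Omega$ in non-decreasing order of $\phi_\omega(v)$ and cut it into $q$ consecutive parts of equal size. Let $\ell_v(\omega)\in[q]$ be the index of the part containing $\omega$. Then $\ell_v(\omega)$ is uniform in $[q]$. By the definition of an envelope, at least a $j/q$ fraction of $\Omega$ has $\phi_\omega(v)\leq c_{\tau(v)}(j)$. Therefore
\begin{equation}\label{eq:label}
\phi_\omega(v)\leq c_{\tau(v)}(\ell_v(\omega))\qquad\text{for all } v\in V(H),\ \omega\in\Omega.
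\end{equation}

The reduction takes a unique game and has two constant parameters, a rational $\eta\in(0,1/4]$ and an integer $t\geq2$.

\medskip\noindent
{\bf The graph.}
The graph $G$ is a disjoint union of copies of $H$, one for each $u'\in U'$ and $x\in\Omega^R$. We denote its vertices by $(u',x,v)$ with $v\in V(H)$. The \emph{signature} of such a vertex is
\[ \sigma(x,v)=(\ell_v(x_1),\ldots,\ell_v(x_R))\in[q]^R. \]
For fixed $v$ and uniform $x$, the signature is uniform in $[q]^R$.

\medskip\noindent
{\bf The bundles.}
Let $\Sigma=[q]\cup\{*\}$. A string $y\in[q]^R$ \emph{fits} $z\in\Sigma^R$ if $y_i=z_i$ whenever $z_i\neq *$. For an edge $a$, define $z^a\in\Sigma^R$ by $z^a_{\pi_a(i)}=z_i$. Let $\mu_p$ be the distribution on $\Sigma$ that gives $*$ with probability $p$ and is otherwise uniform on $[q]$. Consider the following experiment, whose two steps are independent.
\begin{enumerate}
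\item Choose $p$ uniformly from $[\eta,2\eta]$, and then choose $z$ from $\mu_p^R$.
\item Choose $u\in U$ with probability proportional to its degree, and then choose edges $a_1,\ldots,a_t$ at $u$ uniformly and independently.
\end{enumerate}
Each $a_j$ by itself is a uniform edge of the game. For every type $T$ and every outcome $(z,a_1,\ldots,a_t)$ we create the bundle
\[ B_T(z,a_1,\ldots,a_t)=\bigcup_{j=1}^t\left\{(r(a_j),x,v)\ :\ \tau(v)=T,\ \sigma(x,v)\text{ fits } z^{a_j}\right\}. \]
Its weight is $\nu_T$ times the probability of the outcome. Writing $B_T$ for the random bundle of type $T$, a coloring $\psi$ of $G$ therefore costs
\[ \sum_T\nu_T\cdot\Ex[\max\psi(B_T)]. \]
The bundles are nonempty, and those with $z=(*,\ldots,*)$ cover $G$. The probability of each $z$ is the average over $[\eta,2\eta]$ of a rational polynomial, so the weights are rational. For constant $R$, the construction takes polynomial time.

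\subsection{Analysis}

Let $K=\max_T c_T(q)$.

\begin{lemma}\label{lem:yes}
If the game has value at least $1-\zeta$, then $G$ has a coloring of cost at most $c+\nu K(t\zeta+2\eta)$.
\end{lemma}
\begin{proof}
Let $L$ be an optimal labeling. Color the copy of $H$ indexed by $(u',x)$ with $\phi_\omega$, where $\omega=x_{L(u')}$. By \eqref{eq:label}, no color exceeds $K$.

In the experiment, let $i=L(u)$. Except with probability $t\zeta+2\eta$, all of $a_1,\ldots,a_t$ are satisfied and $z_i\neq*$. Suppose this happens, and consider a vertex $(u',x,v)$ placed in $B_T$ by the edge $a_j$. Then $L(u')=\pi_{a_j}(i)$, and since $\sigma(x,v)$ fits $z^{a_j}$, we have $\ell_v(x_{L(u')})=z_i$. By \eqref{eq:label}, the vertex has color at most $c_T(z_i)$. Given $z_i\neq*$, the symbol $z_i$ is uniform in $[q]$. So the expected largest color in $B_T$ is at most $\Ex[Z_T]+K(t\zeta+2\eta)$. Multiply by $\nu_T$ and sum over $T$.
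\qed
\end{proof}

For games of small value, we first show that a random bundle meets any dense set of signatures.

\begin{lemma}\label{lem:hit}
For all $q$, $\eta$, and $\kappa\in(0,1)$ there are $t\geq2$ and $\zeta_0>0$, independent of $R$, with the following property. Suppose the game has value at most $\zeta_0$. Let $A_{u'}\subseteq[q]^R$ be any sets, one for each $u'\in U'$, and let $m_u$ be the average of $|A_{r(a)}|/q^R$ over the edges $a$ at $u$. Then
\[ \Prob\left[m_u\geq\kappa\text{ and, for every } j\in[t],\text{ no string of } A_{r(a_j)}\text{ fits } z^{a_j}\right]\leq\kappa. \]
\end{lemma}
\begin{proof}
Set $\gamma=\kappa^3/12$ and $t=\lceil 3/\kappa^3\rceil$. Take $J$ from Theorem \ref{thm:junta} with this $\gamma$, with $\alpha=\min\{\eta,1/(2q)\}$, and with $I=2/(\eta\gamma)$. Set $\zeta_0=\kappa^3/(3J^2)$.

Let $h_{u'}(z)=1$ if some string of $A_{u'}$ fits $z$, and let $h_{u'}(z)=0$ otherwise. We can sample from $\mu_p^R$ by taking a uniform string of $[q]^R$ and replacing each symbol by $*$ with probability $p$. The original string fits the result, so
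\begin{equation}\label{eq:mean}
\Ex_{z\sim\mu_p^R}[h_{u'}(z)]\geq|A_{u'}|/q^R.
\end{equation}

\emph{Approximation by juntas.}
Fix $u'$ and write $h=h_{u'}$. Replacing a symbol by $*$ cannot decrease $h$. Let $z^{i\to j}$ denote $z$ with coordinate $i$ set to $j$, and define
\[ \Delta_i(p)=\Ex\left[h(z^{i\to*})-h(z^{i\to j})\right]=\Prob\left[h(z^{i\to*})\neq h(z^{i\to j})\right], \]
where $z\sim\mu_p^R$ and $j$ is uniform in $[q]$. Differentiating one coordinate at a time gives Russo's formula $\frac{d}{dp}\Ex_{\mu_p^R}[h]=\sum_i\Delta_i(p)$.

If resampling $z_i$ changes $h$, then either the old or the new value differs from $h(z^{i\to*})$. So coordinate $i$ has influence at most $2\Delta_i(p)$. Since $\Ex_{\mu_p^R}[h]$ lies in $[0,1]$, the total influence integrates to at most $2$ over $p\in[\eta,2\eta]$, and its mean is at most $2/\eta$. By Markov's inequality, it exceeds $I$ with probability at most $\gamma$ over $p$.

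Let $g_{u',p}$ be a $J$-junta closest to $h_{u'}$ under $\mu_p^R$, with ties broken by a fixed order. Let $S_{u',p}$ be the set of coordinates it depends on, and let $\xi_{u',p}$ be the probability that it differs from $h_{u'}$. Theorem \ref{thm:junta} now gives
\begin{equation}\label{eq:err}
\Ex_p[\xi_{u',p}]\leq2\gamma\qquad\text{for every } u'\in U'.
\end{equation}

\emph{The juntas rarely overlap.}
Fix $p$. Say that edges $a_1,a_2$ at $u$ \emph{overlap} if the sets $\pi_{a_1}^{-1}(S_{r(a_1),p})$ and $\pi_{a_2}^{-1}(S_{r(a_2),p})$ intersect. Label the game at random as follows, with all choices independent. Each $u'\in U'$ takes a uniform element of $S_{u',p}$. Each $u\in U$ picks a uniform edge $a_2$ at $u$ and takes a uniform element of $\pi_{a_2}^{-1}(S_{r(a_2),p})$. If a set is empty, the label is arbitrary. Given that $a_1$ overlaps the edge picked by its endpoint in $U$, it is satisfied with probability at least $1/J^2$. Hence
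\begin{equation}\label{eq:overlap}
\Prob[a_1\text{ and }a_2\text{ overlap}]\leq J^2\zeta_0.
\end{equation}

\emph{The second moment.}
Let $X_j=h_{r(a_j)}(z^{a_j})$, $Y_j=g_{r(a_j),p}(z^{a_j})$, and $X=\frac1t\sum_jX_j$. For fixed $p,a_1,a_2$, with covariances taken over $z$,
\[ \Cov(X_1,X_2)=\Cov(X_1-Y_1,X_2)+\Cov(Y_1,X_2-Y_2)+\Cov(Y_1,Y_2). \]
The first two terms are at most $\xi_{r(a_1),p}$ and $\xi_{r(a_2),p}$. The third is at most $1$. It vanishes if $a_1$ and $a_2$ do not overlap, since $Y_1$ and $Y_2$ then depend on disjoint coordinates of $z$.

Given $p$ and $u$, the edges $a_1$ and $a_2$ are independent. So the covariance of $X_1$ and $X_2$ given only $p$ and $u$ is the average of the covariance above over $a_1$ and $a_2$. By \eqref{eq:err} and \eqref{eq:overlap},
\[ \Ex_{p,u}\big[\Var[X\mid p,u]\big]\leq\frac1t+4\gamma+J^2\zeta_0\leq\kappa^3. \]
If $m_u\geq\kappa$, then $\Ex[X\mid p,u]\geq\kappa$ by \eqref{eq:mean}, and Chebyshev's inequality gives $\Prob[X=0\mid p,u]\leq\Var[X\mid p,u]/\kappa^2$. Averaging over $p$ and $u$ yields $\Prob[m_u\geq\kappa\text{ and }X=0]\leq\kappa$, as claimed.
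\qed
\end{proof}

Let $\delta=1/(|V(H)|+1)$ and $K'=\lceil OPT(H)/\min_T\nu_T\rceil$.

\begin{lemma}\label{lem:no}
Let $t$ and $\zeta_0$ be as in Lemma \ref{lem:hit}. If the game has value at most $\zeta_0$, then every coloring $\psi$ of $G$ costs at least $OPT(H)-2\nu K'\kappa/\delta$.
\end{lemma}
\begin{proof}
For $u'\in U'$, a type $T$, and $y\in[q]^R$, let
\[ F_{u',T}(y)=\max\{\psi(u',x,v):\tau(v)=T,\ \sigma(x,v)=y\}. \]
Let $D_{u',T}$ be the largest integer $D$ such that $F_{u',T}(y)\geq D$ for at least a $\delta$ fraction of all $y$.

Fix $u'$ and choose $x$ uniformly. For each $v$ the signature $\sigma(x,v)$ is uniform, so $\psi(u',x,v)>D_{u',\tau(v)}$ has probability less than $\delta$. By a union bound, there is one $x$ with $\psi(u',x,v)\leq D_{u',\tau(v)}$ for all $v\in V(H)$. This is a coloring of $H$, so $\sum_T\nu_TD_{u',T}\geq OPT(H)$. Since $\nu_TK'\geq OPT(H)$ for every $T$, we even have
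\begin{equation}\label{eq:feas}
\sum_T\nu_T\min\{D_{u',T},K'\}\geq OPT(H).
\end{equation}

Now fix a type $T$ and $d\in[K']$, and apply Lemma \ref{lem:hit} to the sets $A_{u'}=\{y:F_{u',T}(y)\geq d\}$. If a string of $A_{r(a_j)}$ fits $z^{a_j}$, then $B_T$ contains a vertex of color at least $d$. Let $\beta_u$ be the fraction of edges $a$ at $u$ with $D_{r(a),T}\geq d$. Then $m_u\geq\delta\beta_u$ and $\beta_u\leq1$, so
\begin{align*}
\Prob[\max\psi(B_T)\geq d] &\geq\Prob[\beta_u\geq\kappa/\delta]-\kappa\\
&\geq\Ex[\beta_u]-\kappa/\delta-\kappa\ \geq\ \Prob_a[D_{r(a),T}\geq d]-2\kappa/\delta,
\end{align*}
where $a$ is a uniform edge of the game. Summing over $d\in[K']$ gives
\[ \Ex[\max\psi(B_T)]\geq\Ex_a[\min\{D_{r(a),T},K'\}]-2K'\kappa/\delta. \]
Multiply by $\nu_T$, sum over $T$, and apply \eqref{eq:feas}.
\qed
\end{proof}

\begin{proof}[of Lemma \ref{lem:red}]
Choose a rational $\epsilon>0$ with $\rho(c+2\epsilon)<OPT(H)-\epsilon$. Choose $\eta$ and $\kappa$ so that $3\nu K\eta\leq\epsilon$ and $2\nu K'\kappa/\delta\leq\epsilon$. Then take $t$ and $\zeta_0$ from Lemma \ref{lem:hit}, set $\zeta=\min\{\zeta_0,\eta/t\}$, and take $R$ from Theorem \ref{thm:ug}. By Lemmas \ref{lem:yes} and \ref{lem:no}, it is NP-hard to tell whether the optimum is at most $c+\epsilon$ or at least $OPT(H)-\epsilon$.

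Next we remove the weights. Let $W=\lceil|\mathcal B|\cdot|V(H)|/\epsilon\rceil$, and replace each bundle $B$ by $\lceil Ww_B\rceil$ bundles of weight $1$ with the same vertices. Some optimal coloring uses no color above $|V(H)|$, because gaps between the colors in a copy of $H$ can be closed. So the new optimum, divided by $W$, is at least the old one and exceeds it by at most $\epsilon$.

Finally we make the bundles disjoint, by a splitting similar to the one used for matchings in \cite{Ito}. Replace each copy of $H$ by several copies, one for each way of assigning to each of its vertices a bundle that contains it. A new vertex belongs only to its assigned bundle. The size stays polynomial because $|V(H)|$ is constant. Copying an old coloring shows that the optimum does not increase.

Conversely, take a coloring of the new instance, and let $C_B$ be the largest color in bundle $B$. Color each old copy of $H$ like a new copy in which every vertex is assigned a bundle of least $C_B$ among those containing it. Then every vertex of every old bundle $B$ has color at most $C_B$. So the optimum is unchanged, and a $\rho$-approximation would distinguish the two cases.
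\qed
\end{proof}

\section{A Gadget with Gap \texorpdfstring{$2e$}{2e} in Chordal Graphs}\label{sec:gadget}

We now prove Lemma \ref{lem:gadget}. Let $N=k^5$ and $M=k^6$. The types are the integers $N+1,\ldots,M$, with weights
\[ \nu_T=\frac1{T-1}-\frac1T\quad\text{for } T<M,\qquad\nu_M=\frac1{M-1}. \]
These weights satisfy
\begin{equation}\label{eq:tail}
\sum_{T>m}\nu_T=\frac1m\qquad\text{for every integer } m \text{ with } N\leq m<M,
\end{equation}
and
\begin{equation}\label{eq:harm}
\sum_T\nu_T\cdot T=1+\sum_{j=N}^{M-1}\frac1j\leq2+\ln k.
\end{equation}

For a set $Q$ of vertices, let $\load(Q)=\sum_{v\in Q}1/\tau(v)$. Let $H_0$ be the graph with no vertices. We obtain $H_{i+1}$ from $H_i$ as follows. For every type $T$ and every clique $Q$ of $H_i$ with $\load(Q)<1$, including the empty clique, add a new vertex $v_{i+1}(Q,T)$ of type $T$ and join it to the vertices of $Q$. The gadget is
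\[ H=H_{3M^3+1}. \]

Order the vertices by the round in which they were added, breaking ties arbitrarily, and let $N^{left}(v)$ be the set of neighbors of $v$ that precede it. Then $N^{left}(v)$ is a clique of load less than $1$. The last vertex of an induced cycle of length at least four would have two nonadjacent earlier neighbors, so $H$ is chordal. Every vertex has load at least $1/M$, so $|N^{left}(v)|<M$.

\subsection{Analysis of a Random Coloring}

\begin{lemma}\label{lem:env}
The gadget $H$ has an envelope with $\Ex[Z_T]\leq\left(\frac12+\frac6k\right)T$ for every type $T$.
\end{lemma}
\begin{proof}
Let $b=k^4$, so $b<T/k$ for every type $T$. For $i\geq1$, \emph{block} $i$ consists of the colors $(i-1)b+1,\ldots,ib$. Let
\[ n_T=\left\lceil\frac{T}{(1-1/k)\,b}\right\rceil. \]
Since $k\geq2$, we have $n_Tb\leq(1+2/k)T+b\leq(1+3/k)T\leq3M$.

Each vertex $v$ independently picks one of the first $n_{\tau(v)}$ blocks uniformly at random. We then color the vertices in order. Vertex $v$ takes the smallest color of its block that does not appear on $N^{left}(v)$. If there is none, then $v$ \emph{overflows} and takes the smallest color in $\{3M+1,\ldots,4M\}$ that does not appear on $N^{left}(v)$. Such a color exists because $|N^{left}(v)|<M$.

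Condition on the block picked by $v$, and let $Y$ count the vertices of $N^{left}(v)$ that pick the same block. Only these neighbors can occupy the block, so an overflow requires $Y\geq b$. The variable $Y$ is a sum of independent indicators, and
\[ \Var[Y]\leq\Ex[Y]\leq\sum_{u\in N^{left}(v)}\frac1{n_{\tau(u)}}\leq\left(1-\frac1k\right)b\cdot\load(N^{left}(v))\leq b-\frac bk. \]
By Chebyshev's inequality, $\Prob[Y\geq b]\leq b/(b/k)^2=1/k^2$. So for a vertex $v$ of type $T$ and each $i\in[n_T]$,
\[ \Prob[\phi(v)\leq ib]\geq\left(1-\frac1{k^2}\right)\frac{i}{n_T}. \]
Also, $\phi(v)\leq4M$ always holds. We therefore get an envelope by letting $Z_T$ equal $4M$ with probability $1/k^2$ and be uniform on $\{b,2b,\ldots,n_Tb\}$ otherwise. Since $M/k^2=b$,
\[ \Ex[Z_T]\leq\frac{(n_T+1)b}{2}+4b\leq\left(1+\frac4k\right)\frac T2+\frac{4T}k=\left(\frac12+\frac6k\right)T. \]
\qed
\end{proof}

\subsection{Analysis of an Arbitrary Coloring}

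Fix a coloring $\phi$ of $H$, and let $D_T$ be the largest color on a vertex of type $T$. Our goal is to show $\sum_T\nu_TD_T\geq e\ln k$. Each $\nu_T$ is at least $1/M^2$, so a color above $3M^3$ would already contribute more than $3M\geq e\ln k$. We may therefore assume that all colors are at most $3M^3$.

\begin{lemma}\label{lem:walk}
There is a set $S\subseteq V(H)$ whose vertices have distinct colors, such that for every type $T$:
\begin{itemize}
\item[(a)] every vertex of $S$ of type less than $T$ has color at most $D_T$;
\item[(b)] the vertices of $S$ of type at least $T$ and color at most $D_T$ have total load at least $1$.
\end{itemize}
\end{lemma}
\begin{proof}
Given a set $S$ with distinct colors, list it in increasing order of color. Let $\head(S)$ be the longest prefix of load less than $1$. Let $\barr(S)$ be the color of the first vertex after this prefix, with $\barr(S)=\infty$ if $\head(S)=S$. We build $S$ by Algorithm \ref{alg:walk}.

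\begin{algorithm}[H]
\caption{Walk($H,\phi$)}\label{alg:walk}
\begin{algorithmic}
\State $S\gets\emptyset$
\For{$T=M,M-1,\ldots,N+1$}
  \State $v\gets v_{|S|+1}(\head(S),T)$
  \While{$\phi(v)<\barr(S)$}
    \State $S\gets S\cup\{v\}$
    \State $v\gets v_{|S|+1}(\head(S),T)$
  \EndWhile
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

We maintain three invariants: the colors in $S$ are distinct, $S\subseteq V(H_{|S|})$, and $\head(S)$ is a clique. The first gives $|S|\leq3M^3$. Together they show that each requested vertex $v$ exists and that the algorithm stops.

Suppose $v$ is added to $S$. It is adjacent to all of $\head(S)$, and its color is below all other colors in $S$. So the colors remain distinct. The second invariant holds because $v$ was created in round $|S|+1$. If $\barr(S)$ is finite, the vertices of color at most $\barr(S)$ have load at least $1$, both before and after the addition. Thus, whether or not $\barr(S)$ is finite,
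\[ \barr(S\cup\{v\})\leq\barr(S)\qquad\text{and}\qquad\head(S\cup\{v\})\subseteq\head(S)\cup\{v\}. \]
The last set is a clique, which proves the third invariant.

Now consider the moment when the while loop for type $T$ ends. The current vertex $v$ has type $T$, so $\barr(S)\leq\phi(v)\leq D_T$. At this moment all vertices of $S$ have type at least $T$, and those of color at most $\barr(S)$ have load at least $1$. This gives (b). The vertices of type less than $T$ are all added later. Since $\barr(S)$ never increases, their colors are below $D_T$. This gives (a).
\qed
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\sum_T\nu_TD_T\geq e\ln k$.
\end{lemma}
\begin{proof}
Take $S$ from Lemma \ref{lem:walk} and list it in non-decreasing order of type. Starting at $0$, assign consecutive half-open intervals to its vertices, giving $v$ an interval of length $1/\tau(v)$. Define $f(s)=\tau(v)$ on the interval of $v$, and $f(s)=N$ on $[-1,0)$. Then $f$ is non-decreasing, and its integral over the interval of any one vertex is $1$.

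Let $\lambda_T$ be the load of the vertices of $S$ of type less than $T$. Consider the vertices of $S$ with color at most $D_T$. There are at most $D_T$ of them, since their colors are distinct. By (a), their intervals cover $[0,\lambda_T)$. By (b), they also cover a set of measure at least $1$ to the right of $\lambda_T$. As $f$ is non-decreasing,
\begin{equation}\label{eq:DT}
D_T\geq\int_0^{\lambda_T+1}f(s)\,ds.
\end{equation}

For $0\leq s<\lambda_M+1$ we have $N\leq f(s-1)<M$, and $s<\lambda_T+1$ holds exactly when $f(s-1)<T$. Multiply \eqref{eq:DT} by $\nu_T$, sum over $T$, and use \eqref{eq:tail}:
\[ \sum_T\nu_TD_T\ \geq\ \int_0^{\lambda_M+1}f(s)\sum_{T>f(s-1)}\nu_T\,ds\ =\ \int_0^{\lambda_M+1}\frac{f(s)}{f(s-1)}\,ds. \]
Every $r>0$ satisfies $r\geq e\ln r$. So the last integral is at least
\[ e\int_0^{\lambda_M+1}\big(\ln f(s)-\ln f(s-1)\big)\,ds
= e\int_{\lambda_M}^{\lambda_M+1}\ln f(s)\,ds-e\int_{-1}^0\ln f(s)\,ds. \]
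Since $f=M$ on $[\lambda_M,\lambda_M+1)$ and $f=N$ on $[-1,0)$, this equals $e\ln(M/N)=e\ln k$.
\qed
\end{proof}

Lemma \ref{lem:lower} shows $OPT(H)\geq e\ln k$. By \eqref{eq:harm}, the envelope of Lemma \ref{lem:env} has value at most $\left(\frac12+\frac6k\right)(2+\ln k)$. This proves Lemma \ref{lem:gadget} and completes the proof of Theorem \ref{thm:main}.

\section{Approximating \mscb in Interval and Bipartite Graphs}\label{sec:alg}

The gadget of Section \ref{sec:gadget} branches on every clique of small load, which an interval graph cannot do. For interval graphs we combine the standard completion-time relaxation (see \cite{GHKS}) with the levels of Kierstead and Trotter \cite{KT}. Pemmaraju, Raman, and Varadarajan \cite{PRV} used these levels in the same offline manner for max-coloring.

\begin{proof}[of Theorem \ref{thm:interval}]
Solve the following linear program.
\begin{alignat*}{3}
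\text{\bf minimize:}&\quad&\sum_{B\in\mathcal B}w_B\cdot C_B&&&\\
\text{\bf subject to:}&&C_B&\geq C_v&\quad&\forall~B\in\mathcal B,\ v\in B\\
&&\sum_{v\in Q}C_v&\geq|Q|(|Q|+1)/2&\quad&\forall\text{ cliques }Q
\end{alignat*}
It is a relaxation because a clique receives distinct positive colors. To separate the clique constraints, sort each of the at most $|V|$ maximal cliques by $C_v$ and check its prefixes. The constraints imply that $C_v\geq1$, and that a clique whose values are all at most $C_v$ has at most $2C_v-1$ vertices.

Fix an interval representation $(I_v)_{v\in V}$ and process the vertices in non-decreasing order of $C_v$. The \emph{level} of $v$ is the least integer $\ell\geq1$ such that no point of $I_v$ lies in $\ell$ or more earlier intervals of level at most $\ell$. The value $\ell=\lfloor2C_v-1\rfloor$ has this property, so the level is at most $2C_v-1$.

Let $v$ have level $\ell$. By minimality, some point $p_v\in I_v$ lies in at least $\ell-1$ earlier intervals of level less than $\ell$. No other interval of level $\ell$ contains $p_v$, since the later of the two would then violate the definition of its level. Among three pairwise intersecting intervals, one is contained in the union of the other two. So level $\ell$ contains no triangle, and being chordal, it induces a forest.

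Color level $\ell$ with the colors $2\ell-1$ and $2\ell$. Every vertex $v$ receives a color of at most $4C_v-2$, so the cost is at most $4$ times the value of the linear program.
\qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:bip}]
For the lower bound, let $H$ be a single edge with one type of weight $1$. Then $OPT(H)=2$. Assigning the colors $1$ and $2$ in random order gives an envelope of value $3/2$. By Lemma \ref{lem:red}, it is NP-hard to approximate \mscb within $4/3-\epsilon$ on disjoint unions of edges. Linking the edges into a path through new vertices that lie in no bundle does not change the optimum.

For the algorithm, solve the linear program
\[ {\bf minimize}\ \sum_{B\in\mathcal B} w_B(2-y_B) \]
subject to $y_B\leq x_v$ for $v\in B$, $x_u+x_v\leq1$ for $uv\in E$, and $0\leq x,y\leq1$. It is a relaxation: let $x$ indicate the vertices of color $1$, and let $y$ indicate the bundles that consist of such vertices.

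Fix a bipartition into a left and a right side. With probability $1/3$, give color $1$ to the left side and color $2$ to the right side. Otherwise choose $\theta$ uniformly from $[1/2,1]$ and color as follows.
\begin{itemize}
\item A left vertex $v$ gets color $3$ if $x_v<1-\theta$, and color $1$ otherwise.
\item A right vertex $v$ gets color $1$ if $x_v>\theta$, and color $2$ otherwise.
\end{itemize}
This is proper, because every neighbor of a right vertex of color $1$ gets color $3$.

If $y_B\geq1/2$, then $B$ never contains color $3$, and it contains only color $1$ when $\theta<y_B$. Its expected largest color is at most $2-\frac23(2y_B-1)$. If $y_B<1/2$, then $B$ contains color $3$ only when $\theta<1-y_B$. Its expected largest color is at most $2+\frac23(1-2y_B)$. Both bounds equal $\frac43(2-y_B)$. Only $O(|V|)$ different colorings can arise, so we try them all and return the cheapest.
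\qed
\end{proof}

\section{Conclusion}

For sum coloring with bundles, concatenating colorings of geometrically growing subgraphs is an optimal method on perfect graphs, and chordality does not help. On interval graphs the threshold lies between $2$ and $4$. By Lemma \ref{lem:red}, a single interval gadget with a gap above $2$ would raise the lower bound.

Our results do not improve the bounds for \msc itself, whose approximability on perfect graphs we leave open. The proof relies on a bundle paying for its one badly colored vertex. With singleton bundles, the random coloring of Lemma \ref{lem:env} is already cheap, so a strong lower bound needs a different construction. The ratio $1.796+\epsilon$ of \cite{DeHF} is a natural target: can it be attained on all perfect graphs, or is that NP-hard?

\begin{thebibliography}{99}

\bibitem{BK}
Bansal, N., Khot, S.: Optimal long code test with one free bit. In: FOCS (2009)

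\bibitem{CKNY}
Chrobak, M., Kenyon, C., Noga, J., Young, N.E.: Incremental medians via online bidding. Algorithmica \textbf{50} (2008)

\bibitem{DF}
Darbouy, S.P., Friggstad, Z.: Approximating minimum sum coloring with bundles. In: SWAT. LIPIcs, vol.~294, article 21 (2024)

\bibitem{DSDA}
Degryse, M., Saakour, I., D\"urr, C., Angelopoulos, S.: The Pareto frontier of randomized learning-augmented online bidding. arXiv:2605.06106 (2026)

\bibitem{DeHF}
DeHaan, I., Friggstad, Z.: Approximate minimum sum colorings and maximum $k$-colorable subgraphs of chordal graphs. arXiv:2406.18835 (2024)

\bibitem{DS}
Dinur, I., Safra, S.: On the hardness of approximating minimum vertex cover. Annals of Mathematics \textbf{162} (2005)

\bibitem{Friedgut}
Friedgut, E.: Boolean functions with low average sensitivity depend on few coordinates. Combinatorica \textbf{18} (1998)

\bibitem{GHKS}
Gandhi, R., Halld\'orsson, M.M., Kortsarz, G., Shachnai, H.: Improved bounds for scheduling conflicting jobs with minsum criteria. ACM Transactions on Algorithms \textbf{4} (2008)

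\bibitem{HKS}
Halld\'orsson, M.M., Kortsarz, G., Shachnai, H.: Sum coloring interval and $k$-claw free graphs with application to scheduling dependent jobs. Algorithmica \textbf{37} (2003)

\bibitem{Ito}
Ito, T., Kakimura, N., Kamiyama, N., Kobayashi, Y., Okamoto, Y.: Minimum sum coloring with bundles in trees and bipartite graphs. In: ISAAC. LIPIcs, vol.~359, article 40 (2025)

\bibitem{Khot}
Khot, S.: On the power of unique 2-prover 1-round games. In: STOC (2002)

\bibitem{KR}
Khot, S., Regev, O.: Vertex cover might be hard to approximate to within $2-\epsilon$. Journal of Computer and System Sciences \textbf{74} (2008)

\bibitem{KT}
Kierstead, H.A., Trotter, W.T.: An extremal problem in recursive combinatorics. Congressus Numerantium \textbf{33} (1981)

\bibitem{KW}
Krawczyk, T., Walczak, B.: On-line approach to off-line coloring problems on graphs with geometric representations. Combinatorica \textbf{37} (2017)

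\bibitem{KMTV}
Kumar, A., Manokaran, R., Tulsiani, M., Vishnoi, N.K.: On LP-based approximability for strict CSPs. In: SODA (2011)

\bibitem{LLM}
Lindermayr, A., Liu, Z., Megow, N.: Polytope scheduling with groups: Unified models and optimal guarantees. arXiv:2501.17682 (2025)

\bibitem{OD}
O'Donnell, R.: Analysis of Boolean Functions. Cambridge University Press (2014)

\bibitem{UGT}
OpenAI: The Unique Games Theorem. Preprint, Theorem 1.1 (September 2026), \url{https://github.com/openai/math}

\bibitem{PRV}
Pemmaraju, S.V., Raman, R., Varadarajan, K.: Buffer minimization using max-coloring. In: SODA (2004)

\bibitem{SS}
Sachdeva, S., Saket, R.: Optimal inapproximability for scheduling problems via structural hardness for hypergraph vertex cover. In: CCC (2013)

\end{thebibliography}

\end{document}
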